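\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Zc}{\mathcal Z_2}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\renewcommand{\Vec}{\operatorname{Vec}}
\newcommand{\sVec}{\operatorname{sVec}}
\newcommand{\Sem}{\operatorname{Sem}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
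\newcommand{\one}{\mathbf1}
\newcommand{\br}{\mathrm{br}}
\newcommand{\ont}{\omega_{\mathrm{nt}}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=4pt}
\title[Odd powers of braidings]{On odd powers of braidings and
fusion categories of almost square-free dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20}
\keywords{Braided fusion category, almost square-free dimension,
symmetric braiding, M\"uger center, semion}
\begin{document}

\begin{abstract}
Burciu and Dong showed that a braided fusion category of dimension
\(p^nd\), with \(p\) an odd prime, \(n\le4\), and \(d\) square-free and
prime to \(p\), is tensor equivalent to the representation category of
a finite group, apart from a possible semion factor. We give a short
proof. Counting orbits of invertible objects in one graded component
shows that the central de-equivariantization is pointed. Once the
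semion is removed, an odd power of the given braiding is a symmetric
braiding, and Deligne's theorem supplies the group. The proof uses
neither nilpotence nor any classification of modular categories.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{almost square-free} integers are the products \(p^nd\) of a
prime power and a square-free number \(d\) prime to \(p\). For odd \(p\)
and \(n\le4\), Burciu and Dong \cite{BD} recently found all the tensor
structures that underlie a braided fusion category of such a dimension.
This paper gives a simpler proof of their theorem.

The ground field \(k\) is algebraically closed of characteristic zero.
Dimension always means Frobenius--Perron dimension, written \(\FPdim\).
The symbols \(\simeq_\otimes\) and \(\simeq_\br\) stand for tensor
equivalence and braided equivalence, and \(\boxtimes\) is the Deligne
product. By a \emph{fiber functor} we mean a tensor functor to \(\Vec\),
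braided or not. A fusion category is called \emph{integral} when all
its objects have integer dimension and \emph{pointed} when it has no
noninvertible simple object. Given a braiding \(c\), we write
\[
 M_{X,Y}=c_{Y,X}c_{X,Y}
\]
for the double braiding. An object \(X\) is \emph{transparent} if
\(M_{X,Y}=\id\) for all \(Y\), and the transparent objects of \(\C\)
form its \emph{M\"uger center} \(\Zc(\C)\).

The case of odd square-free dimension is due to Brugui\`eres and Natale
\cite{BN}, following Natale's theorem on quasitriangular Hopf algebras
\cite{Nat}. Bao, Yu and Zheng \cite{BYZ} treat square-free dimension in
the presence of a fiber functor. Chakravarthy, Czenky and Plavnik
\cite{CCP} split a semion off every modular category whose dimension is
twice an odd number.

Let \(C_2=\{0,1\}\) be the group of order two, put
\(\ont(x,y,z)=(-1)^{xyz}\), and choose a square root \(i\in k\) of
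\(-1\). Up to braided equivalence there is one braided fusion category
\(\Sem_\pm\) whose simple objects are \(\one\) and an invertible object
with self-braiding \(\pm i\) \cite[Theorem~8.4.12]{EGNO}.

\begin{theorem}[{Burciu--Dong \cite[Theorem~1.1]{BD}}]\label{thm:main}
Suppose that a braided fusion category \(\C\) has dimension \(N=p^nd\),
with \(p\) an odd prime, \(0\le n\le4\), and \(d\) square-free and prime
to \(p\). Then \(\C\) is integral, and its tensor structure is as follows.
\begin{enumerate}
\item For odd \(N\), there is a group \(K\) of order \(N\) with
      \(\C\simeq_\otimes\Rep(K)\).
\item For even \(N\), there are two mutually exclusive cases.
      \begin{enumerate}[label=\textup{(\alph*)}]
      \item When \(\FPdim(\Zc(\C))\) is even, there is again a group
            \(K\) of order \(N\) with \(\C\simeq_\otimes\Rep(K)\).
      \item When \(\FPdim(\Zc(\C))\) is odd, there are a sign
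            \(\varepsilon\), a braided fusion category \(\D\) and a
            group \(H\) of order \(N/2\) with
            \[
             \C\simeq_\br\Sem_\varepsilon\boxtimes\D,
             \qquad \D\simeq_\otimes\Rep(H).
            \]
            Hence
            \(\C\simeq_\otimes\Vec_{C_2}^{\ont}\boxtimes\Rep(H)\).
      \end{enumerate}
      A fiber functor on \(\C\) exists in case \textup{(a)} and does
      not exist in case \textup{(b)}.
\end{enumerate}
\end{theorem}

As in \cite{BD}, we write \(\C\) as an equivariantization \(\B^G\),
where \(\Zc(\B)\) is \(\Vec\) or \(\sVec\). Two tasks remain, and we
carry out both of them differently.

The first is to show that \(\B\) is pointed. This is known from the work
of Dong and Natale \cite[Corollary~4.13]{DN} and of Yu
\cite[\S3]{Yu}. For \(n=4\) their arguments pass through nilpotence.
The proof in \cite[Proposition~4.1]{BD} combines the nilpotence theorem
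of Ostrik and Yu \cite{OY}, the prime-power decomposition of
\cite{DGNOnil}, and the results of Czenky, Plavnik and Schopieray
\cite{CPS} on modular categories of prime-power dimension. We replace
all of these by one count. If \(\B\) is not pointed, it has a faithful
grading by a group of order divisible by \(p^2\) whose nontrivial
components have dimension divisible by \(p^3\). Counts in graded
components, and the use of the twist on stabilizers of simple objects,
already occur in \cite[\S3]{Yu}, where counting settles the slightly
degenerate case for \(n\le3\). The fifth power of \(p\) comes from
treating each nontrivial component one orbit at a time.

The second task is to find the group. Burciu and Dong bring \(\B\) and
the action of \(G\) to a normal form, read off a group extension, and
construct the equivalence by hand. Afterwards they observe that \(\C\)
carries a symmetric braiding \cite[Remark~3.5]{BD}. We write down such a
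braiding at the outset. If the index
\(\FPdim(\C)/\FPdim(\Zc(\C))=2r+1\) is odd, it is
\[
 \sigma_{X,Y}=c_{X,Y}M_{X,Y}^{\,r}.
\]
The group then comes from Deligne's theorem, which is needed in any case
to define \(G\). Here \(M^r\) is an inverse square root of \(M\), so
\(\sigma\) is a finite analogue of Drinfeld's unitarized \(R\)-matrix
\(R(R_{21}R)^{-1/2}\) \cite[\S3]{Dr}. Related modifications of
braidings, and braidings whose double braidings commute, were studied by
Panaite, Staic and Van Oystaeyen \cite{PSV}. Our argument does not
compute the extension class of \(K\), for which see
\cite[Theorem~3.4]{BD}. On the other hand, it puts no condition on the
size of the center.

\begin{corollary}\label{cor:index}
Let \(p\), \(n\), \(d\) be as in Theorem~\ref{thm:main}, with \(d\) odd.
Every braided fusion category \(\C\) with
\(\FPdim(\C)/\FPdim(\Zc(\C))=p^nd\) is tensor equivalent to \(\Rep(K)\)
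for some finite group \(K\).
\end{corollary}

Section~\ref{sec:prelim} states the general facts that we use.
Section~\ref{sec:reconstruction} describes \(\C\) under the assumption
that \(\B\) is pointed. Section~\ref{sec:asf} verifies this assumption
and completes the proofs.

\section{Preliminaries on dimensions and de-equivariantization}
\label{sec:prelim}

\subsection{Gradings and centralizers}

Let \(\B\) be a fusion category, with set of simple objects
\(\Irr(\B)\). If \(\B\) is faithfully graded by a group \(\Gamma\), then
the squared dimensions of the simple objects of any one component add up
to \(\FPdim(\B)/|\Gamma|\). If \(\B\) is integral, the dimension of
every fusion subcategory divides \(\FPdim(\B)\)
\cite[Theorems~3.5.2 and~7.17.6]{EGNO}. If \(\FPdim(\B)\) is an integer,
then \(\B\) has a faithful \emph{dimension grading} by an elementary
abelian \(2\)-group, and a simple object lies in its neutral component
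exactly when it has integer dimension \cite[Theorem~3.10]{GN}.

When \(\B\) is braided, the centralizer \(\D'\) of a fusion subcategory
\(\D\) satisfies
\begin{equation}\label{eq:centralizer}
 \FPdim(\D)\FPdim(\D')=\FPdim(\B)\FPdim\bigl(\D\cap\Zc(\B)\bigr).
\end{equation}
If \(\Zc(\D)=\Vec\), then \(\B\simeq_\br\D\boxtimes\D'\) by M\"uger's
splitting theorem. Both facts are in
\cite[Theorems~3.13 and~3.14]{DGNO}.

\subsection{Symmetric categories and the central de-equivariantization}

By Deligne's theorem \cite[Corollaire~0.8]{De}, a fusion category with a
symmetric braiding is tensor equivalent to \(\Rep(K)\) for a finite
group \(K\). The order of \(K\) is the dimension of the category.

Let \(\C\) be any braided fusion category, and let \(\Rep(G)\) be the
maximal Tannakian subcategory of \(\Zc(\C)\). De-equivariantizing by it
gives a braided fusion category \(\B\), the \emph{central
de-equivariantization} of \(\C\). The group \(G\) acts on \(\B\) by
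braided autoequivalences, and
\begin{equation}\label{eq:deeq}
 \begin{gathered}
 \C\simeq_\br\B^G,\qquad \Zc(\B)\simeq_\br\Vec\text{ or }\sVec,\\
 \FPdim(\C)=|G|\FPdim(\B),\qquad
 \FPdim(\Zc(\C))=|G|\FPdim(\Zc(\B));
 \end{gathered}
\end{equation}
see \cite[Corollary~2.50 and Propositions~4.22, 4.26, 4.30]{DGNO}.
Write \(\mu_{g,h}\colon g\circ h\to gh\) for the monoidal isomorphisms
that are part of the action. An object of \(\B^G\) is an object \(X\) of
\(\B\) together with isomorphisms \(u_g\colon g(X)\to X\) such that
\(u_g\circ g(u_h)=u_{gh}\circ\mu_{g,h}\). Forgetting the \(u_g\) defines
a faithful braided tensor functor \(F\colon\C\to\B\).

\subsection{Invertible objects, twists, and semions}

Let \(\B\) be braided, and let \(A\) be the abelian group of isomorphism
classes of its invertible objects. For \(a\in A\) and simple \(Y\), the
object \(a\otimes Y\) is simple, so \(M_{a,Y}\) is a scalar \(b(a,Y)\).
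The hexagon axioms give
\begin{equation}\label{eq:b}
 b(aa',Y)=b(a,Y)b(a',Y),\qquad b(a,Z)=b(a,X)b(a,Y)
\end{equation}
for \(a,a'\in A\), simple \(X,Y\), and every simple summand \(Z\) of
\(X\otimes Y\). On \(A\times A\), the function \(b\) is a symmetric
bicharacter.

An integral \(\B\) has a canonical spherical structure whose dimensions
are the Frobenius--Perron dimensions \cite[Corollary~2.24]{DGNO}. The
associated twist \(\theta\) satisfies
\begin{equation}\label{eq:twist}
 \theta_{a\otimes Y}=b(a,Y)\,\theta_a\theta_Y,\qquad
 \theta_{a^{-1}}=\theta_a,
\end{equation}
and \(\theta_a\) is the self-braiding of \(a\). The next lemma is the
divisibility theorem of Etingof and Gelaki \cite{EG}, together with its
analogue for the center \(\sVec\) \cite[Corollary~3.4]{Yu}. We recall
the usual proof.

\begin{lemma}\label{lem:div}
If \(\B\) is an integral braided fusion category with center \(\Vec\) or
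\(\sVec\), then \(\FPdim(X)^2\) divides \(\FPdim(\B)\) for every simple
\(X\).
\end{lemma}
\begin{proof}
Let \(S_{X,Y}=S_{Y,X}\) be the trace of \(M_{X,Y}\). For simple \(X\),
the map \(h_X(Y)=S_{X,Y}/\FPdim(X)\) is a character of the Grothendieck
ring, so its values are algebraic integers \cite[\S8.13]{EGNO}. For
simple \(Z\), the sum \(\sum_{Y\in\Irr(\B)}\FPdim(Y)S_{Y,Z}\) is
\(\FPdim(Z)\FPdim(\B)\) if \(Z\) is transparent and is zero otherwise
\cite[Lemma~2.13]{Mu}.

If the center is \(\sVec\), its odd line \(f\) satisfies
\(\theta_{f\otimes X}=-\theta_X\), so \(f\otimes X\not\cong X\). In
either case, then, the only transparent summand of \(X\otimes X^*\) is a
single copy of \(\one\). Multiplicativity of \(h_Y\) gives
\[
 \FPdim(X)^2\sum_Y h_X(Y)h_{X^*}(Y)
 =\sum_Y\FPdim(Y)S_{Y,X\otimes X^*}=\FPdim(\B).
\]
Thus the rational number \(\FPdim(\B)/\FPdim(X)^2\) is an algebraic
integer.
\end{proof}

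\begin{lemma}\label{lem:semion}
Each of \(\Sem_\pm\) is tensor equivalent to \(\Vec_{C_2}^{\ont}\) and
has no fiber functor.
\end{lemma}
\begin{proof}
The only normalized \(3\)-cocycles on \(C_2\) are \(1\) and \(\ont\).
With the trivial associator a braiding is a bicharacter, and so takes
the values \(\pm1\) only. Hence the associator is \(\ont\). A fiber
functor would make \(\ont\) the coboundary of a normalized \(2\)-cochain,
but such a coboundary equals \(1\) at \((1,1,1)\).
\end{proof}

\section{Reconstruction by a power of the braiding}
\label{sec:reconstruction}

In this section \(\C\) is a braided fusion category whose central
de-equivariantization \(\B\) is pointed. Let \(A\) be the group of simple
objects of \(\B\), and let \(A^\perp\) be the subgroup of transparent
ones. By \eqref{eq:deeq},
\begin{equation}\label{eq:index}
 m:=\frac{\FPdim(\C)}{\FPdim(\Zc(\C))}=[A:A^\perp].
\end{equation}

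\subsection{A symmetric braiding in odd index}

\begin{proposition}\label{prop:power}
If \(m=2r+1\) is odd, then \(\sigma_{X,Y}=c_{X,Y}M_{X,Y}^{\,r}\) is a
symmetric braiding on \(\C\). Consequently
\(\C\simeq_\otimes\Rep(K)\) for a group \(K\) of order \(\FPdim(\C)\).
\end{proposition}
\begin{proof}
The formula defines a natural isomorphism \(\sigma\) in any braided
category. Consider it first in \(\B\), where
\(\sigma_{a,a'}=b(a,a')^r\,c_{a,a'}\) for \(a,a'\in A\). Since \(b^r\) is
a bicharacter and \(c\) satisfies the hexagon axioms, so does
\(\sigma\). Since \(b\) factors through the group \(A/A^\perp\) of order
\(m\), we also have
\[
 \sigma_{a',a}\sigma_{a,a'}=b(a,a')^{2r+1}\id=\id.
\]
These identities extend from simple objects to direct sums, so
\(\sigma\) is a symmetric braiding on \(\B\).

Now \(\sigma\) is a composite of braiding maps, and \(F\colon\C\to\B\) is
braided. Hence the tensor structure of \(F\) identifies
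\(F(\sigma_{X,Y})\) with \(\sigma_{FX,FY}\). The two hexagon axioms and
the equation \(\sigma_{Y,X}\sigma_{X,Y}=\id\) therefore hold after
applying \(F\). As \(F\) is faithful, they hold in \(\C\). Deligne's
theorem for \((\C,\sigma)\) gives \(K\).
\end{proof}

\subsection{Lifting the object of order two}

The vanishing of \(H^2(G,\{\pm1\})\) for odd \(|G|\) is used in
\cite[Lemma~3.6]{BD} to split the whole action of \(G\). It is enough to
apply it to one object.

\begin{proposition}\label{prop:lift}
If \(\FPdim(\C)\equiv2\pmod4\) and \(\FPdim(\Zc(\C))\) is odd, then
\(\C\simeq_\br\Sem_\varepsilon\boxtimes\D\) for a sign \(\varepsilon\)
and a braided fusion category \(\D\).
\end{proposition}
\begin{proof}
By \eqref{eq:deeq}, \(|G|\) is odd, \(A^\perp=1\), and
\(|A|\equiv2\pmod4\). Let \(s\) be the unique element of order two in
\(A\). The character \(b(s,-)\) is nontrivial and has values \(\pm1\), so
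it is trivial on the elements of odd order and \(b(s,s)=-1\). Thus \(s\)
has self-braiding \(\pm i\).

Fix an isomorphism \(\phi\colon s\otimes s\to\one\). By uniqueness,
\(g(s)\cong s\) for all \(g\in G\). Consider the isomorphisms
\(u\colon g(s)\to s\) with
\begin{equation}\label{eq:admissible}
 \phi\circ(u\otimes u)=g(\phi),
\end{equation}
where the tensor structure of \(g\) is suppressed. Multiplying \(u\) by
\(\lambda\) multiplies the left side by \(\lambda^2\), so there are
exactly two solutions \(\pm u_g\). Because \(\mu_{g,h}\) is monoidal,
\(u_g\circ g(u_h)\circ\mu_{g,h}^{-1}\) is a solution for \(gh\), and so
equals \(\alpha(g,h)u_{gh}\) for a sign \(\alpha(g,h)\). Associativity of
\(\mu\) makes \(\alpha\) a \(2\)-cocycle. The group \(H^2(G,\{\pm1\})\)
is annihilated by \(2\) and by \(|G|\), so we can choose the signs of the
\(u_g\) to make \(\alpha=1\).

Then \(T=(s,u)\) is an object of \(\B^G\simeq_\br\C\) with self-braiding
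\(\pm i\), and \eqref{eq:admissible} says that \(\phi\) is an isomorphism
\(T\otimes T\to\one\) in \(\B^G\). So \(T\) generates a copy of
\(\Sem_\pm\). Its center is trivial because \(M_{T,T}=-\id\), and
M\"uger's splitting theorem applies.
\end{proof}

\section{Pointedness and tensor structure in almost square-free dimension}
\label{sec:asf}

\subsection{Counting orbits in a graded component}

\begin{proposition}\label{prop:count}
Let \(p\) be an odd prime, and let \(\B\) be a nonpointed integral
braided fusion category. Assume that \(p\) divides the dimension of each
noninvertible simple object, and that no invertible object of order
\(p\) is transparent. Then \(p^5\) divides \(\FPdim(\B)\).
\end{proposition}
\begin{proof}
The group \(A\) of invertible objects acts on \(\Irr(\B)\) by tensor
product. The invertible summands of \(Y\otimes Y^*\) are the elements of
the stabilizer \(A_Y\), each with multiplicity one. Taking dimensions
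gives \(|A_Y|\equiv\FPdim(Y)^2\pmod p\). Hence every noninvertible simple
object is fixed by an element of order \(p\).

Let \(E\) be the subgroup of \(A\) generated by all elements of order
\(p\) that fix some simple object. It is a nontrivial group of exponent
\(p\). For simple \(Y\), put \(E_Y=E\cap A_Y\), and let \(\chi_Y\) be the
character \(b(-,Y)\) of \(E\). These characters have three properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \emph{The degrees \(\chi_Y\) define a faithful grading of \(\B\)
by \(\widehat E=\Hom(E,k^\times)\).} They define a grading by
\eqref{eq:b}, and the degrees that occur form a subgroup of
\(\widehat E\). An element of \(E\) annihilated by this subgroup is
transparent, hence trivial. So the subgroup is all of \(\widehat E\).

\item \emph{If \(y\) is invertible, then \(\chi_y=1\).} Indeed, if
\(a\otimes X\cong X\) with \(X\) simple, then \eqref{eq:b} gives
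\(b(y,X)=b(y,a)b(y,X)\), so \(b(a,y)=1\). Such elements \(a\) include the
generators of \(E\).

\item \emph{The character \(\chi_Y\) is trivial on \(E_Y\).} For
\(a\in E_Y\), the first identity in \eqref{eq:twist} gives
\(\chi_Y(a)=\theta_a^{-1}\). The second then gives
\(\chi_Y(a)=\chi_Y(a^{-1})\). So \(\chi_Y(a)^2=1\), and \(\chi_Y(a)=1\)
because \(p\) is odd.
\end{enumerate}

Choose \(\chi\ne1\) in \(\widehat E\). By (1), there are simple objects
of degree \(\chi\). By (2), they are noninvertible and are permuted by
\(E\). For each such object \(Y\), the first paragraph and (3) give
\[
 1\ne E_Y\subseteq\ker\chi\ne E .
\]
Therefore \(p^2\) divides \(|E|\), and \(p\) divides \([E:E_Y]\). The
orbit of \(Y\) contributes \([E:E_Y]\FPdim(Y)^2\), a multiple of \(p^3\),
to the dimension of the component of degree \(\chi\). Summing over the
orbits shows that \(p^3\) divides this dimension, which is
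\(\FPdim(\B)/|E|\). Hence \(p^5\) divides \(\FPdim(\B)\).
\end{proof}

\begin{corollary}\label{cor:pointed}
With \(p\), \(n\), \(d\) as in Theorem~\ref{thm:main}, every braided
fusion category \(\B\) of dimension \(p^nd\) with center \(\Vec\) or
\(\sVec\) is pointed.
\end{corollary}
\begin{proof}
We first check integrality by a variant of the argument in
\cite[Corollary~3.2]{DN}. Suppose that the dimension grading is
nontrivial. Since \(4\nmid p^nd\), its group has order two, and its
neutral component \(\B_0\) has odd dimension. So \(\B_0\) has no fusion
subcategory of dimension two. In particular \(\B_0\cap\Zc(\B)=\Vec\), and
\eqref{eq:centralizer} gives \(\FPdim(\B_0')=2\). But a fusion category
of dimension two has two simple objects of dimension one, so
\(\B_0'\subseteq\B_0\). This is a contradiction.

Thus \(\B\) is integral. As \(d\) is square-free, Lemma~\ref{lem:div}
shows that the dimension of each simple object is a power of \(p\). The
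center has no invertible object of order \(p\), and \(p^5\nmid p^nd\).
By Proposition~\ref{prop:count}, \(\B\) is pointed.
\end{proof}

\subsection{The tensor structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\B\) be the central de-equivariantization of \(\C\). Its dimension
\(N/|G|\) is a rational algebraic integer, hence a divisor of \(N\), and
so again has the form required in Corollary~\ref{cor:pointed}. Therefore
\(\B\) is pointed, and Section~\ref{sec:reconstruction} applies.

In cases (i) and (ii)(a) the integer \(m\) of \eqref{eq:index} is odd,
because \(4\nmid N\). Proposition~\ref{prop:power} gives
\(\C\simeq_\otimes\Rep(K)\) with \(|K|=N\). Forgetting the action of
\(K\) is a fiber functor.

In case (ii)(b), Proposition~\ref{prop:lift} gives
\(\C\simeq_\br\Sem_\varepsilon\boxtimes\D\). The dimension of \(\D\) is
the odd number \(p^n(d/2)\), so case (i) gives
\(\D\simeq_\otimes\Rep(H)\) with \(|H|=N/2\). By Lemma~\ref{lem:semion},
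\(\C\simeq_\otimes\Vec_{C_2}^{\ont}\boxtimes\Rep(H)\). The same lemma
excludes a fiber functor on \(\C\), which could be restricted to
\(\Sem_\varepsilon\).

In all three cases the description obtained shows that \(\C\) is
integral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
By \eqref{eq:deeq}, the central de-equivariantization of \(\C\) has
dimension \(p^nd\) or \(p^n(2d)\). It is pointed by
Corollary~\ref{cor:pointed}, and Proposition~\ref{prop:power} applies
with \(m=p^nd\).
\end{proof}

\begin{remark}
The exponent in Proposition~\ref{prop:count} cannot be raised. For every
odd prime \(p\), Burciu and Dong construct over \(\mathbb C\) a
nonpointed integral modular category of dimension \(p^5\), and show that
it is not tensor equivalent to any \(\Rep(K)\) \cite[Theorem~4.4]{BD}.
\end{remark}

\end{document}
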